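# Complex Tilings with Adversarial Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand, Levin and Shen found a tile set that forces Kolmogorov complexity at least $n$ in every $n\times n$ square. We show that this bound survives an almost linear number of errors, wherever they are placed. For a suitable tile set, a large $n\times n$ square has complexity at least $n$ provided that each concentric $r\times r$ square, $r\ge n$, contains at most $r/\log^C r$ mismatched tiles. This is optimal up to the logarithmic factor, since every tile set that tiles the plane has a computable configuration with $O(r)$ mismatches. For non-computability alone we find the tolerable number of errors up to a constant factor.

Keywords: tilings, Kolmogorov complexity, fault tolerance, dispersers

## 1 Introduction

Local matching rules can impose a very complicated order on the whole plane. This makes tilings useful in logic and in models of quasicrystals. It is natural to ask how much of that order remains when the rules are broken in some places.

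A *tile set* $\tau$ is a finite collection of unit squares with colored sides. A *configuration* is an arbitrary map $T:\mathbb Z^2\to\tau$. A cell is a *defect* of $T$ if its tile disagrees with one of its four neighbors on their common side. A configuration without defects is a *tiling*. Following [7], we call $\tau$ a *palette* if it has a tiling. Missing tiles need no separate treatment: filling a hole with a fixed tile creates at most five defects.

Berger [3] constructed a palette without periodic tilings, and Hanf [12] and Myers [14] one without computable tilings. Durand, Levin and Shen [7] gave the quantitative form of these results. Every palette has a tiling whose $n\times n$ squares have Kolmogorov complexity $O(n)$, and some palette forces complexity at least $n$ in all such squares.

Their lower bound has since been strengthened in two ways. Durand and Romashchenko [8] combined it with quasiperiodicity. Durand, Romashchenko and Shen [9], in the work closest to ours, made it resistant to *random* holes. If each tile is deleted independently with a small probability, then almost surely every tiling of the remaining cells has centered squares of complexity $\Omega(n)$. The proof uses the fact that a random set splits into well separated islands, which can be repaired one at a time. Random noise is also studied in [11]. Worst-case faults appear in the work of Aharonov and Irani [1] on a different problem. They make computations started from the border of a finite $N\times N$ grid withstand about $N^{1/4}$ faults.

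Here an adversary chooses the defects, and we restrict only their number. With $O(r)$ defects in the central $r\times r$ square, he can build a computable configuration for any palette. We construct a palette for which $r/\operatorname{polylog} r$ defects do not let him reduce the complexity below $n$.

The palette of [7] writes a complex sequence on the columns and checks it by computations of growing size. Our adversary defeats such a scheme in two ways. Far from the origin he can overwrite all the central columns. He can also put a defect into every large computation that runs above them. We therefore let the rows compute fingerprints of the column letters, and we store these fingerprints in many columns. As a result, any two rows that are not too close to many defects spell exactly the same word. The comparison uses only computations of polylogarithmic size, and most of those are intact.

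Several ingredients come from earlier work. The self-simulating hierarchy, the delegation of column letters to large blocks, and the idea of protecting these letters by Reed–Solomon checksums are from [9]. The hierarchy is treated in general form in [5]; we give the construction because we need it for finite rectangles. Dispersers are used to isolate elements of an unknown set in constructions of selectors [6, 13]. The new part is the comparison of rows in Sections 5 and 7, which needs no assumption on the geometry of the defects.

Our theorem and the random-hole theorem of [9] concern different errors, and neither implies the other. The product of the two palettes has both properties.

## 2 The Main Results

We write $\mathbf K$ for Kolmogorov complexity; the plain and prefix versions serve equally well. Logarithms are binary. Put
$$I_r=\{-\lfloor r/2\rfloor,\dots,\lceil r/2\rceil-1\},\qquad B_r=I_r\times I_r .$$
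So $B_r$ is the central $r\times r$ square. For a given configuration, $d(r)$ denotes the number of defects in $B_r$.

**Theorem 1.**

1. *Every palette has a computable configuration with $d(r)\le 16r$ for all $r$. Its squares $B_n$ have complexity $O(\log n)$.*
2. *There exist a palette and constants $C,n_0$ with the following property. If $n\ge n_0$ and a configuration $T$ has*
$$d(r)\le r/\log^C r\quad\text{for all } r\ge n, \tag{1}$$
*then $\mathbf K(T|B_n)\ge n$.*

(The origin can be placed anywhere. For configurations without defects, item 2 is therefore the lower bound of [7] for all large squares. We do not optimize $C$.)

Item 1 is proved in Section 3. The proof of item 2 takes four sections. Section 4 reduces it to a statement about pairs of rows. Section 5 describes the fingerprints, and Section 6 implements them at all scales in one tile set. Section 7 shows that the adversary cannot fool them.

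**Corollary 1.** *The palette of Theorem 1.2 has the following properties.*

1. *If for all $r\ge n_0$ every $r\times r$ square contains at most $r/\log^C r$ defects, then every $n\times n$ square with $n\ge n_0$ has complexity at least $n$.*
2. *If $\mathbf K(T|B_n)<n$ for infinitely many $n$, then $d(r)>r/\log^C r$ for infinitely many $r$.*

Both items are immediate. Theorem 1.2 itself follows from a fault-tolerant version of the simulation theorem of [2, 9].

Let $\Sigma$ be a finite alphabet. A *tile set with letters* is one in which each tile has a letter of $\Sigma$, written into both its top and its bottom color. In a tiling the letters are constant along columns and form its *column sequence*. An *effectively closed subshift* is the set of all sequences in $\Sigma^{\mathbb Z}$ that avoid an enumerable list of words.

**Theorem 2.** *For every nonempty effectively closed subshift $S\subseteq\Sigma^{\mathbb Z}$ there exist a palette with letters and constants $C,n_0$ such that:*

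1. *every $\omega\in S$ is the column sequence of a tiling;*
2. *if a configuration satisfies (1) for some $n\ge n_0$, then there is $\omega\in S$ such that, for every $r\ge n$, at least 90% of the rows of $B_r$ spell exactly $\omega|I_r$.*

We do not know whether linear complexity can survive $\varepsilon r$ defects. Non-computability can, so for the Hanf–Myers theorem the bound of Theorem 1.1 is tight up to a constant factor.

**Theorem 3.** *For every nonempty effectively closed set $\mathcal P\subseteq\{0,1\}^{\mathbb N}$ there is a palette such that every configuration with $d(r)\le r/100$ for all large $r$ computes an element of $\mathcal P$. In particular, for some palette no such configuration is computable.*

The proof is in Section 8.

## 3 Proof: the Upper Bound (Theorem 1.1)

For $k\ge1$ let $T_k$ be the lexicographically first correct tiling of $B_{2^k}$. Use $T_1$ on $B_2$, and $T_k$ on $B_{2^k}\setminus B_{2^{k-1}}$ for $k\ge2$. This configuration is computable.

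Mismatches occur only across the boundaries of the squares $B_{2^k}$. Such a boundary produces at most $8\cdot2^k$ defects, and none of them lies in $B_r$ unless $2^k\le r+1$. Summing over $k$ gives $d(r)\le16r$. ∎

**Remark.** If the sizes $2^k$ are replaced by a fast growing computable sequence, we get a computable configuration with $d(r)\le\log r$ for infinitely many $r$. So it would not suffice to assume the inequality in (1) for infinitely many $r$.

## 4 Proof: Reduction to Quiet Rows

### 4.1 Two Known Facts

**Fact 1** ([7, Lemma 1 and Remark 3]). *For every $c<1$ there is a bi-infinite binary sequence all of whose subwords $w$ satisfy $\mathbf K(w)\ge c|w|-O(1)$.*

**Fact 2** ([2], [9, Section 8]). *For every nonempty effectively closed subshift $S$ there is a tile set with letters $\tau_S$ whose tilings have exactly the elements of $S$ as their column sequences.*

We use $\tau_S$ unchanged and add a second layer that protects the letters.

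### 4.2 Quiet Rows

Let $A>0$ be a constant and fix a configuration. A row $t\in I_r$ is called *$r$-quiet* if, for every integer $\rho\ge1$, at most $\rho/\log^A r$ defects of $B_{8r}$ lie within vertical distance $\rho$ of that row.

**Proposition 1.** *For every finite $\Sigma$ there exist a tile set with letters $\gamma$ and a constant $A$ such that:*

1. *every sequence in $\Sigma^{\mathbb Z}$ is the column sequence of a $\gamma$-tiling;*
2. *for all large $r$ and every $\gamma$-configuration, any two $r$-quiet rows spell the same word on $I_r$.*

Sections 5–7 prove this proposition. Quiet rows are plentiful by the usual proof of the Hardy–Littlewood maximal inequality.

**Lemma 1.** *At most $6\,d(8r)\log^A r$ rows $t\in I_r$ are not $r$-quiet.*

*Proof.* For each such row choose an interval $[t-\rho,t+\rho]$ that witnesses the failure. Its length is at most $3\rho$. This is less than $3\log^A r$ times the number of defects of $B_{8r}$ in its rows. A minimal subfamily of these intervals with the same union covers each integer at most twice. Add up the lengths in this subfamily. ∎

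### 4.3 Deriving Theorems 2 and 1.2

*Proof of Theorem 2.* A tile of our palette is a pair consisting of a $\tau_S$-tile and a $\gamma$-tile with the same letter. Its colors are the pairs of their colors. Item 1 follows from Fact 2 and Proposition 1.1.

Put $C=A+1$ and let $T$ satisfy (1). By Lemma 1, for each $r\ge n$ at most $48r/\log r$ rows are not $r$-quiet. This is at most $r/10$ if $n_0$ is large.

Every defect of the $\gamma$-layer is a defect of $T$. So by Proposition 1.2 all $r$-quiet rows of $T$ spell one word $\omega^{(r)}$ on $I_r$. Some row is both $r$-quiet and $(r+1)$-quiet, hence $\omega^{(r+1)}$ extends $\omega^{(r)}$. These words define a sequence $\omega\in\Sigma^{\mathbb Z}$.

It remains to show that $\omega\in S$. For each $r$, shift $T$ vertically so that an $r$-quiet row becomes row $0$. The shifted configuration has no defects $(x,t)$ with $x\in I_r$ and $|t|<\log^A r$. A limit point of these configurations is therefore a tiling, and its row $0$ spells $\omega$. Its first layer is a $\tau_S$-tiling, so $\omega\in S$. ∎

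*Proof of Theorem 1.2.* Let $\Sigma=\{0,1\}^4$. Let $S$ consist of the sequences all of whose subwords $w$ satisfy $\mathbf K(w)\ge3|w|-c_0$. The words violating this inequality are enumerable. By Fact 1 with $c=3/4$, the subshift $S$ is nonempty for a suitable $c_0$.

Apply Theorem 2 to $S$. Under (1), the word $\omega|I_n$ is the most frequent row word of $T|B_n$, so it can be computed from this pattern. Hence $\mathbf K(T|B_n)\ge3n-O(1)$, which is at least $n$ for large $n$. ∎

## 5 Proof: Fingerprints

Suppose that two words differ on a set $E$ of positions. A short checksum of a group of positions detects the difference if the group contains only a few elements of $E$, but at least one. The adversary can spoil some checksums, so we need many such groups for every possible $E$.

### 5.1 Isolation Lemma

We use the explicit dispersers of Ta-Shma, Umans and Zuckerman, with error $1/4$.

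**Fact 3** ([15, Theorem 1.4]). *For all $k\le M$ there is a bipartite graph with left vertices $0,\dots,2^M-1$, left degree $\Delta\le\operatorname{poly}(M)$, and right vertices $0,\dots,W-1$, where $W=\Omega(2^k\Delta/M^3)$. Every set of at least $2^k$ left vertices has at least $3W/4$ neighbors. The neighbors of a given left vertex can be listed in time $\operatorname{poly}(M)$.*

**Lemma 2.** *There is a polynomial $D=D(M)$ with the following property. For $0\le j\le M$ and $0\le X<2^M$ one can compute in time $\operatorname{poly}(M)$ a set $\Gamma_j(X)\subseteq\{0,\dots,2^j-1\}$ of at most $D$ elements. Put $\theta=8D^2$. For every nonempty $E\subseteq\{0,\dots,2^M-1\}$ there is $j$ with $2^j\le|E|$ such that more than $2^j/4$ values of $u$ satisfy*
$$1\le|\{X\in E: u\in\Gamma_j(X)\}|\le\theta. \tag{2}$$

*Proof.* Given $j$, take $k=j+3\log M+O(1)$ large enough that $W\ge2^j$ in Fact 3. Let $\Gamma_j(X)$ be the set of neighbors of $X$, reduced modulo $2^j$. If $k>M$, put $\Gamma_j(X)=\{0\}$. Let $D$ bound both $\Delta$ and $2^{k-j}$.

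Each residue has at least $W/2^{j+1}$ preimages. So any set of at least $2^jD$ left vertices reaches at least half of the residues. (For $k>M$ there are no such sets.)

Given $E$, take the least $j\ge0$ with $|E|<2^{j+1}D$. Either $j=0$ or $|E|\ge2^jD$. In both cases $2^j\le|E|$, and the count in (2) is positive for at least $2^j/2$ values of $u$. The sum of the counts is at most $|E|D<2^j\theta/4$. So fewer than $2^j/4$ of them exceed $\theta$. ∎

Identify $\Sigma$ with $\{0,\dots,|\Sigma|-1\}$. For an interval $J\subseteq\{0,\dots,2^M-1\}$ and a word $w:J\to\Sigma$, define the *fingerprint*
$$\varphi_{j,u}(w)=\sum_{X\in J,\ u\in\Gamma_j(X)}w(X)\,(1,X,\dots,X^{\theta-1})\in\mathbb Z^\theta .$$
If $E$ is the set where $w_1$ and $w_2$ differ and $u$ satisfies (2), then
$$\varphi_{j,u}(w_1)\ne\varphi_{j,u}(w_2). \tag{3}$$
Indeed, the difference is a nontrivial combination of at most $\theta$ distinct Vandermonde vectors.

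### 5.2 Tiles That Compare Fingerprints

Let $L\le2^M$ be a power of two. We define a large tile set $\Phi(M,L)$. In Section 6 its tiles will be represented by $L\times L$ blocks of ordinary tiles.

Besides its colors, each tile has a *label* $(\pi,a)$ with $0\le\pi<L$ and $a\in\Sigma$. The intended meaning is that column number $\pi$ of the block carries the letter $a$. Each tile also has an *address* $(X,Y)$ with $0\le X,Y<2^M$.

For every pair $(m,j)$ with $L2^j\le2^m\le2^M$, the tile keeps three vectors: a running sum $s_{m,j}$, a fingerprint $f_{m,j}$ and a stored value $c_{m,j}$. Each vector consists of $\theta$ nonnegative integers below $|\Sigma|2^{M\theta}$. The rules are as follows, for each pair $(m,j)$.

- **(F1)** A step to the right increases $X$ by one, and a step up increases $Y$ by one, modulo $2^M$. The other component is unchanged. The label satisfies $\pi=Y\bmod L$.
- **(F2)** Put $u=\lfloor Y/L\rfloor\bmod2^j$. The *contribution* of the tile is $a\,(1,X,\dots,X^{\theta-1})$ if $u\in\Gamma_j(X)$, and zero otherwise. If $2^m$ divides $X$, then $s_{m,j}$ equals the contribution. Otherwise $s_{m,j}$ is the contribution plus the left neighbor's $s_{m,j}$, and $f_{m,j}$ is copied from the left neighbor. If $2^m$ divides $X+1$, then $f_{m,j}=s_{m,j}$.
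- **(F3)** The vector $c_{m,j}$ is copied from the lower neighbor.
- **(F4)** If $X\equiv Y\pmod{L2^j}$, then $c_{m,j}=f_{m,j}$.

The data that neighbors must share are written on their common side. Thus colors have $\operatorname{poly}(M)$ bits, and membership in $\Phi(M,L)$ is decidable in time $\operatorname{poly}(M)$.

An *$m$-band* is a group of $2^m$ consecutive columns whose first address $X$ is divisible by $2^m$. Consider a row of matching tiles that crosses an $m$-band. By (F2), all its tiles in the band have $f_{m,j}=\varphi_{j,u}(w)$, where $w$ is the word formed by the letters in their labels.

**Lemma 3.** *For every $\omega\in\Sigma^{\mathbb Z}$ there is a $\Phi(M,L)$-tiling in which the tile at $(X,Y)\in\mathbb Z^2$ has the label $(\pi,\omega_{XL+\pi})$, where $\pi=Y\bmod L$.*

*Proof.* Take the positions modulo $2^M$ as addresses. Rule (F2) then determines all the vectors $s_{m,j}$ and $f_{m,j}$. Inside an $m$-band, $f_{m,j}$ depends only on $Y\bmod L2^j$. In column $X$, let $c_{m,j}$ be the value that $f_{m,j}$ takes in the rows $Y\equiv X\pmod{L2^j}$. Then (F3) and (F4) hold. ∎

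## 6 Proof: Hierarchy of Blocks

We now place infinitely many of the tile sets $\Phi(M,L)$ inside one tile set, with $L$ polynomial in $M$.

**Proposition 2.** *There exist a tile set with letters $\gamma$ and integers $P,g\ge2$ with the following property. Put $M_k=P^{2^k}$. For each $k\ge0$ there is a power of two $L_k\le\min(M_k^g,2^{M_k})$ and a family of correctly tiled $L_k\times L_k$ patterns, called $k$-blocks. Each $k$-block represents a tile of $\Phi(M_k,L_k)$, and:*

- **(H1)** *Every sequence in $\Sigma^{\mathbb Z}$ is the column sequence of a $\gamma$-tiling.*
- **(H2)** *If a $k$-block represents a tile with label $(\pi,a)$, then its column number $\pi$, counted from $0$, carries the letter $a$.*
- **(H3)** *For every correctly tiled rectangle with both sides at least $2L_k$, there is a grid of step $L_k$ such that the $k$-blocks in the rectangle are exactly the grid squares contained in it. Adjacent $k$-blocks represent matching tiles.*

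### 6.1 One Level of Simulation

We recall the basic layout of [9, Section 2]. Fix a universal one-tape machine $U$. Let $N$ be a power of two, $\ell$ a length, and $h$ a binary string (the *header*), with $|h|+5\ell\le N/100$. Then there is a tile set $\sigma(N,\ell,h)$ with these properties.

- Each tile has *coordinates* $(p,q)$ modulo $N$, and matching neighbors have consecutive coordinates. So the tiles assemble into $N\times N$ arrays that begin at $(0,0)$.
- Each side of an array carries an $\ell$-bit string. Two adjacent arrays match exactly when their strings on the common side agree.
- Wires bring the four strings to the first row of a computation zone of side $N/4$. This row holds $h$, the four strings, and a fifth $\ell$-bit string that is not wired to anything. The zone must hold an accepting computation of $U$ on this input. Nothing else is required. The tile at $(0,0)$ lies outside the wires and the zone.
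- Colors have $O(\log N)$ bits, and membership is decidable in time polynomial in $|h|+\log N$.

### 6.2 The Levels

Let $P$ be a power of two and $g$ an integer, both to be chosen below. Put
$$N_k=M_k^g,\qquad L_k=N_k/N_0 .$$
Then $L_0=1$ and $L_{k+1}=N_kL_k$, and $L_k$ divides $N_k$.

We define labeled tile sets $\tau_k$. Their colors and labels are encoded by strings of length $\ell_k$, a fixed power of $M_k$. A tile of $\tau_k$ has three components:

1. a tile of $\sigma(N_k,\ell_{k+1},h_{k+1})$, with coordinates $(p,q)$;
2. a tile of $\Phi(M_k,L_k)$, whose label $(\pi,a)$ is the label of the whole tile;
3. a *parent label* $(\pi',a')$ with $0\le\pi'<L_{k+1}$, written on every side that is interior to the $N_k\times N_k$ array.

They are subject to these rules.

- **(R1)** $\pi=q\bmod L_k$.
- **(R2)** If $\pi'=pL_k+\pi$, then $a=a'$.
- **(R3)** If the tile holds a bit of the fifth input string, this bit equals the corresponding bit of the code of $(\pi',a')$.
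- **(R4)** If $k=0$, the letter $a$ is also written on the top and bottom sides.

We put $\gamma=\tau_0$. By (R4) it is an ordinary tile set with letters.

The header $h_k$ consists of a program text followed by $g,P,k$. The machine $U$ runs this text on its whole input. The program obtains $h_{k+1}$ by increasing $k$ in the header it has received. It then tests whether the five strings are the colors and the label of a tile of $\tau_k$. Since the program reads its text from the input, the definition is not circular.

If $P$ is large compared with $g$, then $\log N_{k+1}\le M_k$ and $|h_{k+1}|\le M_k$ for all $k$. In particular $L_k\le2^{M_k}$. The length $\ell_k$ and the running time of $U$ on the test are then at most $M_k^b$, where $b$ does not depend on $g$ or $P$.

Choose $g=2b+2$, and then take $P$ large. For $k\ge1$ we have $N_{k-1}=M_k^{b+1}$. So the wires and the test for $\tau_k$ fit into an array of level $k-1$.

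### 6.3 Proof of Proposition 2

A $0$-block is a single tile, and it encodes itself. A $(k+1)$-block is a correctly tiled square made of $N_k\times N_k$ $k$-blocks, of which the lower left one encodes a tile with coordinates $(0,0)$. It encodes the five strings in its computation zone.

By induction on $k$, every $k$-block encodes a tile of $\tau_k$, and two $k$-blocks that match along a side encode matching tiles. Indeed, the sub-blocks of a block form a correct array. Its zone certifies membership, and its wires carry the colors. A $k$-block *represents* the second component of the tile it encodes.

*Property (H3).* The case $k=0$ is trivial. Consider a rectangle with sides at least $2L_{k+1}$. By induction its $k$-blocks form a rectangular array of matching $\tau_k$-tiles. Those with coordinates $(0,0)$ determine a grid of step $L_{k+1}$. Each square of this grid inside the rectangle is a $(k+1)$-block. Conversely, a $(k+1)$-block in the rectangle consists of $k$-blocks of the array and begins at $(0,0)$. So it is a square of this grid.

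*Property (H2).* The case $k=0$ is (R4). Let a $(k+1)$-block have the label $(\pi',a')$. All its sub-blocks share one parent label, and by (R3) it is $(\pi',a')$. Write $\pi'=pL_k+\pi$ with $0\le\pi<L_k$. By (R1) and (R2), the sub-block with coordinates $(p,\pi)$ has the label $(\pi,a')$. By induction its column number $\pi$ carries $a'$. This letter is constant along the column of the whole block.

*Property (H1).* Fix $\omega$. For each $k$, take the $\Phi(M_k,L_k)$-tiling of Lemma 3. Consider the $L_k\times L_k$ square with lower left corner $(XL_k,YL_k)$. Assign to it the tile at $(X,Y)$ and the coordinates $(X,Y)\bmod N_k$. As its parent label take the label of the enclosing square of level $k+1$. Rules (R1) and (R2) hold.

Now fix a level $k_0$. The square $[0,L_{k_0})^2$ has coordinates $(0,0)$, so it needs no wire or computation data and already has a complete $\tau_{k_0}$-tile. Go down level by level, filling the wires and the zone of each array according to the tile above it. Rule (R3) holds, and matching tiles give matching arrays.

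We obtain a correctly tiled square whose columns carry $\omega_0,\dots,\omega_{L_{k_0}-1}$. Apply this to shifts of $\omega$, let $k_0$ grow, and use compactness. ∎

## 7 Proof: Comparing Two Quiet Rows

We prove Proposition 1 for the tile set $\gamma$ just constructed. Item 1 is (H1).

### 7.1 Parameters

Let $r$ be large. Take the least $k$ with $M_k\ge\log r$, and write $M=M_k$, $L=L_k$, $D=D(M)$. Since $M=M_{k-1}^2<\log^2r$, both $L$ and $D$ are bounded by fixed powers of $\log r$. We choose the constant $A$ so that, for all large $r$,
$$\eta:=\log^{-A}r\le\frac1{128DL^2}. \tag{4}$$
Choose $m$ with $r/2<2^mL\le r$. Then $m\le M$.

Let $t_1$ and $t_2$ be $r$-quiet rows. The definition of quietness with $\rho=5r$ gives
$$d(8r)\le5\eta r. \tag{5}$$

### 7.2 A Common Grid

A *clean strip* consists of $2L$ consecutive rows, or $2L$ consecutive columns, of $B_{8r}$ and contains no defects. By (4) and (5), $d(8r)<\lfloor4r/L\rfloor$. So clean strips exist in both directions.

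By (H3), each clean strip has a grid of $k$-blocks. By (F1), the address of one block determines all other addresses in that strip.

A horizontal and a vertical clean strip intersect in a $2L\times2L$ square. This square contains a $k$-block, which by (H3) belongs to both grids. Hence all clean strips have the same grid and the same system of addresses. Extend both to the whole plane.

Rows and columns of this grid will be called *macro-rows* and *macro-columns*. A macro-row is *good* if, together with the next macro-row above it, it forms a clean strip. Good macro-columns are defined likewise, using the next one on the right. A defect spoils at most two macro-rows and two macro-columns.

In a good macro-row or macro-column, the grid squares inside $B_{8r}$ represent matching tiles of $\Phi(M,L)$ with the expected addresses.

### 7.3 Choosing a Fingerprint

Assume that the rows $t_1$ and $t_2$ have different letters in a column $x\in I_r$. Let $J$ be the $m$-band of macro-columns that contains $x$. We identify its macro-columns with their addresses. The band has width at most $r$. So it lies, together with the next macro-column, between $-2r$ and $2r$.

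Let $\pi$ be the position of $x$ inside its macro-column. For $X\in J$, *line $X$* is the column at position $\pi$ in macro-column $X$. Let $w_i(X)$ be the letter of line $X$ in row $t_i$, and put
$$E=\{X\in J:w_1(X)\ne w_2(X)\}.$$
Every line of $E$ has a defect between the two rows, so $1\le|E|\le d(8r)$. Take $j$ from Lemma 2. By (4) and (5),
$$L2^j\le5\eta Lr<\frac r{2L}<2^m .$$
Thus the tiles of $\Phi(M,L)$ keep vectors for the pair $(m,j)$.

For $0\le u<2^j$ and $i=1,2$, let $Y_i(u)$ be the first macro-row, at or above the one containing $t_i$, whose address is $\pi+Lu$ modulo $L2^j$. This macro-row and the next one lie within distance
$$\rho=2L^22^j\le2r$$
of $t_i$. In particular they are within the vertical range of $B_{8r}$.

Let $Z$ be the set of defects of $B_{8r}$ within vertical distance $\rho$ of $t_1$ or $t_2$. Both rows are quiet, so
$$|Z|\le2\eta\rho=4\eta L^22^j .$$

We discard a value $u$ in any of three cases.

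**(i)** *One of $Y_1(u)$, $Y_2(u)$ is not good.* This must be caused by a defect in $Z$. The address of a macro-row determines $u$. So at most $2|Z|$ values are discarded.

**(ii)** *Some line $X$ with $u\in\Gamma_j(X)$ meets $Z$.* This discards at most $D|Z|$ values.

**(iii)** *No good macro-column in $J$ has address $\pi+Lu$ modulo $L2^j$.* Each residue is the address of $2^m/(L2^j)>r/(2L^22^j)$ macro-columns of $J$. By (5), at most $10\eta r$ macro-columns of $J$ are not good. So at most $20\eta L^22^j$ values are discarded.

By (4), the total number of discarded values is at most
$$(8+4D+20)\,\eta L^22^j\le32D\eta L^22^j\le2^j/4 .$$
Lemma 2 provides more than $2^j/4$ values that satisfy (2). Fix one that has not been discarded.

### 7.4 The Contradiction

The macro-row $Y_i(u)$ is good. By (F1), its block in macro-column $X\in J$ has a label of the form $(\pi,a)$. By (H2), $a$ is the letter of line $X$ inside that block.

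If $u\in\Gamma_j(X)$, then by (ii) this line has no defect between the block and the row $t_i$. Hence $a=w_i(X)$. The other lines contribute nothing to the sum in (F2). So all blocks of $Y_i(u)$ in the band have
$$f_{m,j}=\varphi_{j,u}(w_i).$$

By (iii), some good macro-column in $J$ has address $\pi+Lu$ modulo $L2^j$. Where it crosses $Y_1(u)$ and $Y_2(u)$, rule (F4) gives $c_{m,j}=f_{m,j}$. By (F3), the vector $c_{m,j}$ is the same at both crossings. Therefore $\varphi_{j,u}(w_1)=\varphi_{j,u}(w_2)$, contrary to (3).

This proves Proposition 1, and with it Theorems 1.2 and 2. ∎

## 8 Turing Degrees of Configurations with Defects

With $r/100$ defects the adversary can cut through the blocks of every large size, so Theorem 3 needs another argument. We encode an element of $\mathcal P$ by the slope of a rotation. Changing the slope requires changing a constant fraction of the rows or columns. Fernique and Sablik [10] also use Fact 2 to restrict slopes to an effectively closed set. The rule on three families of lines resembles the linearity test of [4].

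*Proof of Theorem 3.* Let $\Sigma$ be the set of multiples of $1/100$ in $\mathbb R/\mathbb Z$, and let $\|\cdot\|$ be the distance to the nearest integer. For $\kappa=\kappa_1\kappa_2\ldots$ put
$$\alpha(\kappa)=\sum_i\kappa_i4^{-i}\in[0,1/3].$$
Let $S$ consist of the sequences $u\in\Sigma^{\mathbb Z}$ such that, for some $\kappa\in\mathcal P$,
$$\|u(x+s)-u(x)-s\alpha(\kappa)\|\le1/100\quad\text{for all }x,s.$$
This subshift is effectively closed, being a projection of an effectively closed subset of a Cantor space. It contains the sequence obtained by rounding $x\alpha(\kappa)$ to $\Sigma$.

**The palette.** Take $\tau_S$, with column letters $u$. Add a letter $v$ that is copied along rows and a letter $z$ that is copied along the diagonals $x+t=\mathrm{const}$. For the latter, a tile shows its own $z$ on its left and bottom sides, and one common value on its right and top sides.

Require $\|z-u-v\|\le3/200$ in every tile. Rounding $x\alpha$, $t\alpha$ and $(x+t)\alpha$, where $\alpha=\alpha(\kappa)$ and $\kappa\in\mathcal P$, gives a tiling.

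Say that a word $w$ *has slope $\alpha$* if $\|w(x+s)-w(x)-s\alpha\|\le1/25$ throughout its domain. In a tiling, $z$ takes the same value at $(x+s,t)$ and $(x,t+s)$. So the increments of $u$ and $v$ over $s$ steps differ by at most $3/100$. Thus $u$ and $v$ both have slope $\alpha(\kappa)$ for one $\kappa\in\mathcal P$.

**Types.** Fix $j\ge1$ and put $\ell=2\cdot4^j$. For $p\in\{0,1\}^j$, let $\Lambda_p$ be the smallest interval that contains $\alpha(\kappa)$ for all binary sequences $\kappa$ extending $p$. Different intervals $\Lambda_p$ are at least $\frac23\,4^{-j}$ apart.

Two words of length $\ell$ with slopes in different intervals differ in at least $\ell/4$ places. To see this, let $\beta\in[\frac23\,4^{-j},\frac13]$ be the distance between the slopes. The least $s$ with $s\beta\ge1/4$ satisfies $s\le\ell/2$ and $\|s\beta\|\ge1/4>2/25$. So the words cannot agree at both $x$ and $x+s$. There are at least $\ell/2$ such pairs, and each position is in at most two.

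Cut the plane into $\ell\times\ell$ *boxes* with corners at multiples of $\ell$. A box has *type $p$* if it is correctly tiled and its words $u$ and $v$ have a common slope in $\Lambda_p$. This condition is decidable, and a box has at most one type.

In a tiling every box has a type. By compactness there is $R_j$ such that every box with no defects within distance $R_j$ has a type. Such an $R_j$ can be found by exhaustive search.

**The dominant type.** Let $T$ satisfy $d(r)\le r/100$ for all $r\ge r_0$. From now on $r$ is a power of two. The square $B_r$ contains $(r/\ell)^2$ boxes, and only $O(r)$ of them have no type, with a constant computable from $j$. So from $j$ and $r_0$ we can compute a power of two $r_j\ge\max(r_0,2\ell)$ such that, for $r\ge r_j$, at most a $1/200$ fraction of the boxes have no type.

If a column of boxes in $B_r$ contains two different types, it contains at least $\ell/4$ defects. This happens in at most 4% of the columns of boxes. The same holds for rows of boxes.

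Choose two boxes of $B_r$ independently and uniformly. Consider also the box in the column of the first and the row of the second. All three have the same type with probability at least
$$1-3/200-8/100>0.9 .$$
Hence one type $p_j(r)$ is shared by more than 90% of the boxes of $B_r$. It occupies more than 22% of $B_{2r}$, so $p_j(2r)=p_j(r)$. This common value $p_j$ is computable from $T$, uniformly in $j$.

**The limit.** By compactness again, the fraction of boxes of level $j+1$ in $B_r$ whose pattern occurs in a tiling tends to $1$. In such a box, its own type and the types of its sub-boxes of level $j$ are prefixes of one element of $\mathcal P$.

For large $r$, some such box has type $p_{j+1}$ and contains a sub-box of type $p_j$. Therefore $p_{j+1}$ extends $p_j$ and is a prefix of an element of $\mathcal P$. Since $\mathcal P$ is closed, the limit of the $p_j$ belongs to $\mathcal P$, and $T$ computes it.

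For the last claim of the theorem, let $\mathcal P$ be the set of separators of two computably inseparable enumerable sets. ∎
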